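\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Main Theorem}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\RG}{\mathrm{R}G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathfrak L}
\newcommand{\nn}{\mathfrak n}
\newcommand{\jj}{\mathfrak j}
\newcommand{\uu}{\mathfrak u}
\newcommand{\sder}{\mathfrak s}
\newcommand{\pa}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spun}{Spun}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

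\begin{document}

\title{Links with the same reduced peripheral system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux and Meilhan characterized the links having the same reduced peripheral system, in terms of welded diagrams and in terms of ribbon solid tori in $4$--space. We add a $3$--dimensional characterization, and we determine how far these conditions are from link-homotopy. The link-homotopy classes with a given reduced peripheral system map onto a free abelian group with finite fibers, and the rank of this group is computed from the reduced group by linear algebra. The rank is zero for at most five components, although the number of classes is already unbounded for four. From eight components on, infinitely many link-homotopy classes can share one reduced peripheral system.
\end{abstract}

\maketitle

\section*{Introduction}

In order to study links up to \emph{link-homotopy}, where a component may cross itself but not the others, Milnor \cite{Milnor} introduced the \emph{reduced peripheral system}. It consists of the quotient of the link group in which each meridian commutes with its conjugates, together with the meridians and suitable cosets of the longitudes. It is a complete invariant for at most three components. It is not for four: Hughes \cite{Hughes} found two links which it does not distinguish and which are not link-homotopic. The link-homotopy classification was obtained by other means, by Levine \cite{Levine} for four components and by Habegger and Lin \cite{HL} in general; see \cite{Graff,KM} for explicit computations with five components.

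Audoux and Meilhan \cite{AM} determined what the reduced peripheral system does classify, by proving that conditions i, ii and iii below are equivalent. Their diagrammatic result has since been carried over to other quotients of the link group \cite{Colombari,AMYk}, rephrased with cut-diagrams \cite{AMYcut}, and compared with reduced quandles \cite{Darne}. These works do not say how two links with the same reduced peripheral system are related inside the $3$--sphere. Nor do they say how many link-homotopy classes can share this invariant, or whether that number is finite. On this last point we know of no result in the literature beyond Hughes' example.

Let $\FF(L)$ denote the set of link-homotopy classes of links whose reduced peripheral system is equivalent to that of $L$.

\begin{theo*}
Let $L$ and $L'$ be ordered oriented $n$--component links in $S^3$. The following are equivalent:
\begin{itemize}
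\item[i.] the reduced peripheral systems of $L$ and $L'$ are equivalent;
\item[ii.] $L$ and $L'$ are related by welded moves and self-virtualizations;
\item[iii.] the ribbon solid tori $\Spun^\bullet(L)$ and $\Spun^\bullet(L')$ are ribbon link-homotopic;
\item[iv.] $L'$ is link-homotopic to a link obtained from $L$ by one null twist.
\end{itemize}
Moreover, there is a surjection with finite fibers
\[
\FF(L)\longrightarrow \Z^{d(L)},
\]
where the defect $d(L)$ depends only on the reduced group of $L$ and its meridians, and the following hold.
\begin{itemize}
\item[a.] For $n=4$, conditions i--iv are equivalent to link-homotopy, unless the linking numbers $l_{ij}$ of $L$ are all nonzero and
\begin{equation}\label{eq:heron}\tag{$*$}
p^2+q^2+r^2=2(pq+qr+rp),\qquad (p,q,r)=\Big(\tfrac1{l_{12}l_{34}},\tfrac1{l_{13}l_{24}},\tfrac1{l_{14}l_{23}}\Big).
\end{equation}
Among the remaining $4$--component links, the cardinality of $\FF(L)$ is unbounded.
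\item[b.] For $n\le5$, we have $d(L)=0$, so that $\FF(L)$ is finite.
\item[c.] For each $n\ge8$, there is a link $L$ with vanishing linking numbers and $d(L)\ge\lfloor n/8\rfloor$. In particular $\FF(L)$ is infinite.
\end{itemize}
\end{theo*}

We refer to \cite{AM} for the notions in ii and iii, which are not used in our proofs. In iv, a \emph{null twist} inserts a pure braid along a disk meeting each component once, in such a way that the $i\,$th longitude of the braid is trivial in the reduced group of the sublink omitting the $i\,$th component. This condition is treated in Section \ref{sec:3d}.

The count of link-homotopy classes occupies Section \ref{sec:count}. If $L$ is the closure of a string link, the logarithm $W$ of this string link is a linear combination of trees, which we think of as a function of the meridians. We show that link-homotopy is, up to finite ambiguity, the equivalence of such functions under changes of variables. The reduced peripheral system only records the critical locus of $W$ and the partial derivatives of $W$ along it. The \emph{defect} $d(L)$ is the dimension of a space of functions on this locus whose partial derivatives all vanish (Definition \ref{def:defect}). It is obtained by finite-dimensional linear algebra over $\Q$, so the finiteness of $\FF(L)$ can be decided for any given link.

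Parts a and b are proved in Section \ref{sec:few}, and part c in Section \ref{sec:eight}. They show that the least number of components for which $\FF(L)$ can be infinite is $6$, $7$ or $8$. We have not been able to decide which.

Several ideas are borrowed. The dictionary between trees and derivations goes back to Drinfeld \cite{Drinfeld} and, for Milnor invariants, to Habegger and Masbaum \cite{HM}. Our changes of variables integrate the link relations of finite type link-homotopy theory \cite{MT}. The comparison of a function with its critical locus is modeled on the Mather--Yau theorem \cite{MY}, of which Hua and Zhou gave a noncommutative version \cite{HZ}. The defect is an analogue of the rank of the reduced Koszul map of a Lie algebra, which Cornulier \cite{Cornulier} showed can be nonzero in the nilpotent case.

\section{The reduced peripheral system and string links}\label{sec:prelim}

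\subsection{Reduced groups}

Let $L=L_1\cup\dots\cup L_n$ be a link. In a group, we write $x^g=g^{-1}xg$.

\begin{defi}
The \emph{reduced group} $\RG(L)$ is the quotient of $\pi_1(S^3\setminus L)$ by the relations making each meridian commute with its conjugates. An arc from the base point to $L_i$ determines a meridian $\mu_i$ and a longitude $\lambda_i$ in $\RG(L)$. Let $N_i$ be the normal closure of $\mu_i$. The \emph{reduced peripheral system} is $\big(\RG(L),\{(\mu_i,\lambda_iN_i)\}_i\big)$. Two such systems are \emph{equivalent} if some isomorphism takes each pair of the first one to a conjugate of the corresponding pair of the second one.
\end{defi}

The quotient $\RG(L)/N_i$ is the reduced group of the sublink $L\setminus L_i$.

\begin{theo}[{\cite[Thm.~3]{Milnor}}]\label{thm:milnor}
If two knots $C,C'$ in the complement of a link $L$ represent conjugate elements of $\RG(L)$, then $L\cup C$ and $L\cup C'$ are link-homotopic.
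\end{theo}

The reduced group of the trivial link is the \emph{reduced free group} $\RF$ on $x_1,\dots,x_n$. It is torsion-free and nilpotent of class $n$, and the centralizer of $x_i$ is $N_i$.

\subsection{String links}

Let $\HH$ be the group of link-homotopy classes of $n$--component string links. Let $p_i\colon\HH\to\HH$ be the retraction which replaces the $i\,$th strand by a trivial strand passing over all the others, and let $\HH_i$ be its kernel. Denote by $\lambda_i(\sigma)\in\RF$ the $i\,$th longitude of $\sigma\in\HH$, defined modulo $N_i$. Note that $\lambda_i(p_i\sigma)=1$.

\begin{theo}[Habegger--Lin \cite{HL}]\label{thm:HL}
\leavevmode
\begin{enumerate}
\item Every element of $\HH$ is represented by a pure braid. The formula $\sigma(x_i)=x_i^{\lambda_i(\sigma)}$ identifies $\HH$ with the group of automorphisms of $\RF$ which send each $x_i$ to a conjugate and fix $x_1\cdots x_n$.
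\item The map $\lambda_i$ is an isomorphism from $\HH_i$ onto $\RF/N_i$.
\item Two string links have link-homotopic closures if and only if they are related by a sequence of conjugations and of \emph{partial conjugations}
\[
c_h\colon\ \sigma=g\,p_i(\sigma)\longmapsto hgh^{-1}p_i(\sigma)\qquad(g,h\in\HH_i).
\]
\end{enumerate}
\end{theo}

We multiply string links as automorphisms, so that
\begin{equation}\label{eq:cocycle}
\lambda_i(\tau\sigma)\equiv\lambda_i(\tau)\,\tau\big(\lambda_i(\sigma)\big)\pmod{N_i}.
\end{equation}
Let $J_\sigma\subset\RF$ be the normal closure of the elements $x_i^{-1}\sigma(x_i)$. Closing $\sigma$ identifies its top and bottom meridians, so the closure has reduced peripheral system $\big(\RF/J_\sigma,\{(x_i,\lambda_i(\sigma)N_i)\}_i\big)$.

A \emph{cutting disk} for $L$ is an embedded disk meeting each component once, transversally and positively. Cutting along it presents $L$ as the closure of a string link. Every choice of meridian--longitude pairs arises in this way. Indeed, by general position the arcs defining these pairs can be made embedded and disjoint away from the base point, and their union can then be thickened to a cutting disk.

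\section{A 3--dimensional characterization of the reduced peripheral system}\label{sec:3d}

\begin{defi}
Let $D$ be a cutting disk for $L$ and let $\tau$ be a pure braid, whose longitudes are viewed as loops in $D\setminus L$. The insertion of $\tau$ into $L$ in a collar of $D$ is a \emph{null twist} if, for each $i$, the $i\,$th longitude of $\tau$ is trivial in $\RG(L\setminus L_i)$.
\end{defi}

If $D$ presents $L$ as the closure of $\sigma$, the links obtained by null twists along $D$ are thus, up to link-homotopy, the closures of the $\tau\sigma$ with $\tau$ in
\[
\KK_\sigma=\big\{\tau\in\HH\ \big|\ \lambda_i(\tau)\in J_\sigma N_i\text{ for all }i\big\}.
\]
Such a $\tau$ induces the identity on $\RF/J_\sigma$, so $\KK_\sigma$ is a subgroup by \eqref{eq:cocycle}. The next statement gives $\textrm{i}\Leftrightarrow\textrm{iv}$, and shows that the disk can be prescribed.

\begin{theo}\label{thm:twist}
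Let $L$ be the closure of $\sigma$. Then $\FF(L)$ is the set of link-homotopy classes of the closures of $\tau\sigma$, for $\tau\in\KK_\sigma$.
\end{theo}

\begin{proof}
Set $J=J_\sigma$, and let $\tau\in\KK_\sigma$. Since $\lambda_i(\tau)$ can be chosen in $J$, the automorphism $\tau$ is the identity modulo $[\RF,J]$. Hence $J_{\tau\sigma}[\RF,J]=J$, and $J_{\tau\sigma}=J$ because $\RF$ is nilpotent. By \eqref{eq:cocycle}, $\lambda_i(\tau\sigma)\equiv\lambda_i(\sigma)$ modulo $JN_i$. So the two closures have the same reduced peripheral system.

Conversely, suppose that $L'$ satisfies i. Choose the meridian--longitude pairs of $L'$ so that the given isomorphism matches them with those of $\sigma$, and let $\sigma'$ be a string link realizing this choice. Then $J_{\sigma'}=J$ and $\lambda_i(\sigma')\equiv\lambda_i(\sigma)$ modulo $JN_i$. Both $\sigma$ and $\sigma'$ induce the identity on $\RF/J$, and so does $\tau=\sigma'\sigma^{-1}$. Now \eqref{eq:cocycle} gives $\lambda_i(\tau)\in JN_i$.
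\end{proof}

\section{Link-homotopy classes with a given reduced peripheral system}\label{sec:count}

We use the following classical facts; see \cite[Ch.~3 and 5]{CG}. A finitely generated group $\Gamma$ of rational points of a unipotent algebraic group is a discrete cocompact subgroup of its real Zariski closure $\Gamma_\R$, whose dimension is the Hirsch length of $\Gamma$. It meets every rational subgroup of $\Gamma_\R$ in a cocompact subgroup, and $\log\Gamma$ contains an additive lattice of full rank. The orbits of a connected unipotent linear group are closed.

\subsection{Trees}

Let $\LL$ be the real Malcev Lie algebra of $\RF$. It is the free Lie algebra on the elements $X_i=\log x_i$, modulo the brackets with a repeated letter. Let $\nn_i$ be the ideal generated by $X_i$, which is abelian, and set $z=\log(x_1\cdots x_n)$.

Fix rational conjugates $y_i$ of the $X_i$ such that $\sum_iy_i=z$; this is a \emph{special expansion}, see \cite{Massuyeau}. It is built by successive approximations: the error can be written $\sum[y_i,u_i]$, and conjugating $y_i$ by $\exp u_i$ pushes it to higher degree. The $y_i$ again generate $\LL$, with the same relations. Thus $\LL=\bigoplus_S\LL_S$, where $\LL_S$ is spanned by the brackets whose letters are the $y_i$, $i\in S$. For $k\in S$, the brackets $[y_{i_1},[\dots,[y_{i_m},y_k]\dots]]$ given by the orderings of $S\setminus\{k\}$ form a basis of $\LL_S$. Hence the centralizer of $y_k$ is $\nn_k$, and the sum $\sum_{i\ne k}[y_i,\nn_k]$ is direct.

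\begin{defi}
The space of \emph{trees} $\TT$ is spanned by symmetric bilinear symbols $\pa{a,b}$, for $a,b\in\LL$, subject to $\pa{[a,b],c}=\pa{a,[b,c]}$ and $\pa{\nn_i,\nn_i}=0$ for all $i$.
\end{defi}

We have $\TT=\bigoplus_{|S|\ge2}\TT_S$, and we write $V=\sum_SV_S$ accordingly. For a cyclic word $w$ in distinct letters, let $e_w\pa{a,b}$ be the coefficient of $w$ in the associative product $ab$, read up to rotation. This defines a linear form $e_w$ on $\TT$. For $k\in S$, the map $u\mapsto\pa{y_k,u}$ is an isomorphism $\LL_{S\setminus\{k\}}\to\TT_S$: it is onto by the first relation, and the forms $e_w$ recover $u$. So there is a unique $\partial_iV\in\LL$, not involving $y_i$, such that
\[
D_iV:=\sum_{S\ni i}V_S=\pa{y_i,\partial_iV}.
\]
We set $r_i(V)=[y_i,\partial_iV]$. A derivation $\xi$ of $\LL$ which preserves each $\nn_i$ acts on $\TT$, by $\xi V=\sum_i\pa{\xi y_i,\partial_iV}$.

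Let $U$ be the unipotent group of automorphisms of $\LL$ sending each $y_i$ to a conjugate. The longitudes $\lambda_i$ and formula \eqref{eq:cocycle} extend to $U$, with values in $\exp(\LL/\nn_i)$. The Lie algebra $\uu$ of $U$ consists of the derivations $\xi\colon y_i\mapsto[y_i,u_i]$, with $u_i\in\LL$ arbitrary. For these,
\begin{equation}\label{eq:action}
\xi V=-\sum_i\pa{u_i,r_i(V)}.
\end{equation}
Inner derivations act trivially on trees. Applying this to an extra letter $y_0$ gives $\pa{y_0,\sum_ir_i(V)}=0$, that is, $\sum_ir_i(V)=0$. Hence the derivation $\delta_V\colon y_i\mapsto r_i(V)$ belongs to $\sder=\{\xi\in\uu\mid\xi z=0\}$.

We shall also need the effect of $\uu$ on cyclic words. Let $h$ be a bracket with set of letters $I$, and let $\xi$ send one letter $y\notin I$ to $[y,h]$ and the other letters to $0$. Then $e_w(\xi V)=0$ unless the letters of $I$ form a consecutive subword of $w$. If they do, and this subword is preceded by $a$ and followed by $b$, then
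\begin{equation}\label{eq:words}
e_w(\xi V)=c\,\big(\mathbf 1_{y=a}-\mathbf 1_{y=b}\big)\,e_{w\setminus I}(V),
\end{equation}
where $c$ is the coefficient of the subword in $h$.

The next lemma is essentially known \cite{Drinfeld,HM}.

\begin{lemme}\label{lem:trees}
\leavevmode
\begin{enumerate}
\item The map $V\mapsto\delta_V$ is an isomorphism $\TT\to\sder$.
\item If $Y$ is a conjugate of $y_k$, then $\delta_{\pa{Y,u}}$ is the only element of $\sder$ which takes values in $\nn_k$ and sends $Y$ to $[Y,u]$.
\item $[\delta_V,\delta_W]=\delta_{\delta_VW}$.
\end{enumerate}
\end{lemme}

\begin{proof}
If $\xi\in\sder$ takes values in $\nn_k$ and kills $y_k$, then $\xi y_i\in[y_i,\nn_k]$ for $i\neq k$, and $\sum_i\xi y_i=0$ forces $\xi=0$. This gives (2) for $Y=y_k$. The general case follows, since a derivation with values in $\nn_k$ commutes on $\nn_k$ with the adjoint action of $\LL$.

The map in (1) is injective because the centralizer of $y_i$ is $\nn_i$. Any $\xi\in\sder$ is the sum of the derivations $\xi_S\colon y_i\mapsto(\xi y_i)_S$, which lie in $\sder$. For $k\in S$, $\xi_S$ takes values in $\nn_k$, so it is in the image by (2).

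By (2), $\varphi\delta_W\varphi^{-1}=\delta_{\varphi W}$ for $\varphi\in\exp\sder$. Differentiating gives (3).
\end{proof}

From now on we identify $\TT$ with the Lie algebra $\sder$. By Theorem \ref{thm:HL}(2) and induction on $n$, the group $\HH\subset\exp\TT$ is finitely generated of Hirsch length $\dim\TT$. Hence $\HH_\R=\exp\TT$.

\subsection{The defect}

\begin{defi}\label{def:defect}
For $W\in\TT$, let $\jj(W)$ be the ideal of $\LL$ generated by the $r_i(W)$, and set
\[
T(W)=\pa{\LL,\jj(W)},\qquad K(W)=\big\{V\in\TT\ \big|\ \partial_iV\in\jj(W)+\nn_i\text{ for all }i\big\}.
\]
If $L$ is the closure of $\sigma$ and $W=\log\sigma$, the \emph{defect} of $L$ is
\[
d(L)=\dim\big(K(W)+T(W)\big)/T(W).
\]
\end{defi}

Note that $V\in K(W)$ if and only if $D_iV\in\pa{y_i,\jj(W)}=\pa{\nn_i,\jj(W)}$ for all $i$. By \eqref{eq:action}, $T(W)=\uu W$ is the tangent space of the orbit $UW$. By Lemma \ref{lem:trees}(3),
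\begin{equation}\label{eq:ad}
[\TT,W]\subset T(W).
\end{equation}

\begin{lemme}\label{lem:dico}
Let $W\in\TT$, $\sigma=e^W$ and $\jj=\jj(W)$.
\begin{enumerate}
\item The ideal $\jj$ is generated by the $\sigma X_i-X_i$. If $\sigma\in\HH$, it is the Lie algebra of $(J_\sigma)_\R$.
\item $V\in K(W)$ if and only if $\log\lambda_i(e^V)\in\jj+\nn_i$ for all $i$. In particular $\exp K(W)$ is a group.
\item If $V\in K(W)$, then $\jj\big(\log(e^V\sigma)\big)=\jj$ and $[\TT,V]\subset T(W)$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) The two ideals are generated by the images of $\delta_W$ and of $\sigma-1$ respectively, and these images coincide. Moreover $\log\big(x_i^{-1}\sigma(x_i)\big)=\sigma X_i-X_i$, since $\nn_i$ is abelian.

(2) Both conditions imply that $e^V$ is the identity modulo $\jj$, so we assume this. Computing the $i\,$th longitude with respect to $y_i$ instead of $X_i$ then only changes it by a conjugation in $\exp\big(\LL/(\jj+\nn_i)\big)$. By \eqref{eq:cocycle}, the longitudes of the $e^{tV}$ with respect to $y_i$ form a one-parameter subgroup of this quotient. Its derivative at $0$ is $\partial_iV$, and the equivalence follows. The last claim follows from \eqref{eq:cocycle}.

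(3) We have $r_i(V)\in[\LL,\jj]$, so $e^V$ is the identity modulo $[\LL,\jj]$. The first claim follows from (1) and the nilpotency of $\LL$. The second one follows from \eqref{eq:ad}, as $T(V)\subset T(W)$.
\end{proof}

\begin{lemme}
The defect depends only on $\RG(L)$ and the conjugacy classes of its meridians.
\end{lemme}

\begin{proof}
We claim that $V\in K(W)$ if and only if $\xi V\in\pa{\nn_i,\jj}$ for every $i$ and every derivation $\xi$ such that $\xi\nn_k\subset\nn_k\cap\nn_i$ for all $k$. Necessity follows from $\xi V=\sum_k\pa{\xi y_k,\partial_kV}$. For sufficiency, let $\xi$ fix $y_i$ and kill the other letters, so that $\xi V=D_iV$. Thus $K(W)$ and $T(W)$ are determined by the ideals $\jj,\nn_1,\dots,\nn_n$ of $\LL$. An isomorphism $\RF/J_\sigma\to\RF/J_{\sigma'}$ sending each $x_i$ to a conjugate lifts to an element of $U$, which matches these ideals.
\end{proof}

\subsection{Link-homotopy as a change of variables}

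We start with a form of Mather's lemma, as used in \cite{MY}.

\begin{lemme}\label{lem:mather}
Let $\sigma(t)=e^{W(t)}$ be a polynomial path in $\exp\TT$.
\begin{enumerate}
\item The linear isomorphism which takes $\sigma'(t)\sigma(t)^{-1}$ to $W'(t)$ preserves $T(W(t))$.
\item If $\sigma'(t)\sigma(t)^{-1}\in T(W(t))$ for all $t$, then $W(t)$ stays in one $U$--orbit.
\end{enumerate}
\end{lemme}

\begin{proof}
The isomorphism is the power series $\ad W/(e^{\ad W}-1)$, so (1) follows from \eqref{eq:ad}. For (2), the rank of $\xi\mapsto\xi W(t)$ is constant outside a finite set of values of $t$. On each complementary interval, we can write $W'(t)=\xi(t)W(t)$ with $\xi(t)\in\uu$ continuous, and integrating in $U$ shows that $W(t)$ stays in one orbit. Since orbits are closed, adjacent intervals and their common endpoint give the same orbit.
\end{proof}

\begin{prop}\label{prop:orbits}
String links with link-homotopic closures have logarithms in the same $U$--orbit. The string links with logarithm in a given $U$--orbit close to finitely many link-homotopy classes.
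\end{prop}

\begin{proof}
Each $p_i$ extends to an endomorphism of $\exp\TT$, and by Zariski density $p_i(\sigma)$ still fixes $X_i$ and agrees with $\sigma$ modulo $\nn_i$. So conjugations and partial conjugations extend, through $\log$, to polynomial transformations of $\TT$ with rational coefficients. Let $\Lambda$ be the group they generate. It is finitely generated, since it is generated by actions of $\HH$ and of the $\HH_i$.

Choose rational coordinates on $\TT$ adapted to its lower central series, with the corresponding weights. We have $c_h(\sigma)=h\sigma p_i(\sigma)^{-1}h^{-1}p_i(\sigma)$. By the Baker--Campbell--Hausdorff formula, $c_h$ adds to $W$ a combination of brackets in $W$, $p_iW$ and $\log h$, each involving $\log h$. So it changes each coordinate by a polynomial of smaller weighted degree, and the same holds for conjugations. Such transformations form a unipotent algebraic group. Hence $\Lambda$ is cocompact in $\Lambda_\R$, and $\Lambda_\R$ is generated by the flows of conjugation and of partial conjugation by $h^t$, $t\in\R$.

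Let us compute the velocities $\sigma'\sigma^{-1}$ of these flows at $\sigma=e^W$. For a conjugation, we get $(1-e^{\ad W})\log h$, which lies in $T(W)$ by \eqref{eq:ad}. For partial conjugations, Lemma \ref{lem:trees}(2) shows that $\log g=\pa{X_i,\log\lambda_i(g)}$ whenever $g\in\exp\TT$ is the identity modulo $\nn_i$. Write $\sigma=g\,p_i(\sigma)$, so that $\lambda:=\lambda_i(\sigma)=\lambda_i(g)$, and set $u=\log\lambda_i(h)$. Then $c_{h^t}(\sigma)\sigma^{-1}=h^tgh^{-t}g^{-1}$ has $i\,$th longitude $e^{tu}\lambda e^{-tu}\lambda^{-1}$. The velocity is therefore
\begin{equation}\label{eq:velocity}
\pa{X_i,u-\Ad_\lambda u}=\pa{X_i-\sigma X_i,u}.
\end{equation}
As $i$ and $h$ vary, these vectors span exactly $T(W)$, by Lemma \ref{lem:dico}(1).

By Lemma \ref{lem:mather}, each $\Lambda_\R$--orbit is contained in a $U$--orbit and is open in it. Since $U$ is connected, the two groups have the same orbits. The first claim now follows from Theorem \ref{thm:HL}(3). For the second one, write $\Lambda_\R=\Lambda C$ with $C$ compact. Each $\Lambda$--orbit in $UW\cap\log\HH$ meets the compact set $CW$, which contains finitely many points of $\log\HH$.
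\end{proof}

\subsection{Counting the classes}

\begin{theo}\label{thm:count}
Let $L$ be the closure of $\sigma=e^W$, and set $K=K(W)$ and $T=T(W)$. Then $\kappa(\tau)=\log\tau+T$ defines a homomorphism $\kappa\colon\KK_\sigma\to(K+T)/T$, whose image is free abelian of rank $d(L)$. Sending the closure of $\tau\sigma$ to $\kappa(\tau)$ defines a surjection $\FF(L)\to\kappa(\KK_\sigma)$ with finite fibers.
\end{theo}

\begin{proof}
By Lemma \ref{lem:dico}, $\HH\cap\exp K$ is the group of those $\tau\in\HH$ such that each $\lambda_i(\tau)$ has finite order in $\RF/J_\sigma N_i$. These nilpotent groups have finite torsion, so the classes of the $\lambda_i(\tau)$ take finitely many values. If $\tau$ and $\tau'$ give the same values, then $\tau'\tau^{-1}$ is the identity modulo $J_\sigma$, and it lies in $\KK_\sigma$ by \eqref{eq:cocycle}. Thus $\KK_\sigma$ has finite index in $\HH\cap\exp K$, and is cocompact in $\exp K$.

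By \eqref{eq:ad}, Lemma \ref{lem:dico}(3) and the Baker--Campbell--Hausdorff formula,
\[
\log(e^Ve^{V'})\equiv V+V'\quad\text{and}\quad\log(e^V\sigma)\equiv V+W\pmod T
\]
for $V,V'\in K$. So $\kappa$ is a homomorphism. Its image is finitely generated, rational, and spans $(K+T)/T$, hence it is isomorphic to $\Z^{d(L)}$.

Let $\tau_1,\tau_2\in\KK_\sigma$ and $W_k=\log(\tau_k\sigma)$. By Theorem \ref{thm:twist} and Proposition \ref{prop:orbits}, it remains to show that $W_1$ and $W_2$ are in the same $U$--orbit if and only if $\kappa(\tau_1)=\kappa(\tau_2)$. Recall that $T(\log(e^V\sigma))=T$ for all $V\in K$, by Lemma \ref{lem:dico}(3).

Suppose that $W_2=e^\xi W_1$ with $\xi\in\uu$. Then $e^\xi T(W_1)=T(W_2)$, so $e^\xi$ preserves $T$, and so does $\xi$. As $\xi W_1\in T$, we get $W_2-W_1\in T$, that is, $\kappa(\tau_1)=\kappa(\tau_2)$. Conversely, if this equality holds, then $V=\log(\tau_2\tau_1^{-1})$ lies in $K\cap T$, and Lemma \ref{lem:mather}(2) applies to the path $e^{tV}\tau_1\sigma$.
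\end{proof}

\section{Links with at most five components}\label{sec:few}

\subsection{The linking graph}

Write $(ijk)=\pa{[y_i,y_j],y_k}$ and $(ij|kl)=\pa{[y_i,y_j],[y_k,y_l]}$. Fix $W\in\TT$, with $W_{\{i,j\}}=l_{ij}\pa{y_i,y_j}$ and $W_{\{i,j,k\}}=m_{ijk}(ijk)$. Then
\[
r_a:=r_a(W)=\sum_bl_{ab}[y_a,y_b]+\sum_{b<c}m_{abc}[y_a,[y_b,y_c]]+\cdots.
\]
If $e^W\in\HH$, the $l_{ij}$ are the linking numbers of its closure. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs with $l_{ij}\ne0$.

Let $\pi_S$ be the map setting $y_i=0$ for $i\notin S$. It sends $\jj(W)$, $K(W)$ and $T(W)$ into the corresponding spaces for $\pi_SW$, formed with the letters of $S$.

Let $V\in K(W)$. Since $\jj(W)\subset[\LL,\LL]$, we have $V_S=0$ for $|S|=2$. Write $V_{\{i,j,k\}}=v_{ijk}(ijk)$.

\begin{lemme}\label{lem:triangle}
If $v_{abc}\ne0$, then $abc$ is a triangle of $\Gamma$. If moreover a fourth vertex $e$ is adjacent to two of $a,b,c$, then $\Gamma$ is complete on $\{a,b,c,e\}$, the coefficient $v$ is nonzero on the four triples of this set, and its six linking numbers satisfy \eqref{eq:heron}.
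\end{lemme}

\begin{proof}
The quadratic part $\sum_{j<k}v_{ijk}[y_j,y_k]$ of $\partial_iV$ is, modulo $\nn_i$, a combination of the quadratic parts of the $r_j$. So $v_{ijk}=l_{jk}(c^i_j-c^i_k)$ for some numbers $c^i_j$. This gives the first claim. It also shows that, for each triangle $jkl$ not containing $i$,
\begin{equation}\label{eq:tri}
v_{ijk}/l_{jk}+v_{ikl}/l_{kl}+v_{ilj}/l_{lj}=0.
\end{equation}
If $e$ is adjacent to $a$ and $b$, then \eqref{eq:tri} for $i=c$ shows that $v_{cbe}$ or $v_{cea}$ is nonzero, so $e$ is adjacent to $c$.

Rename the four vertices $1,2,3,4$. The four equations \eqref{eq:tri} say that $(v_{234},v_{143},v_{124},v_{132})$ is in the kernel of the symmetric matrix with zero diagonal and $(i,j)$--entry $1/l_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Its determinant is $p^2+q^2+r^2-2(pq+qr+rp)$. Its principal minors of size $3$ are nonzero, so a nonzero vector of the kernel has no zero entry.
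\end{proof}

\subsection{Four components}

The next two propositions prove part a of the Main Theorem.

\begin{prop}
Let $L$ be a $4$--component link. If some linking number of $L$ vanishes, or if \eqref{eq:heron} fails, then $\FF(L)$ has a single element.
\end{prop}

\begin{proof}
Let $L$ be the closure of $\sigma$, let $\tau\in\KK_\sigma$ and set $V=\log\tau$. By Lemma \ref{lem:triangle}, $v$ vanishes on some triple. If $i$ is the remaining index, then $V=D_iV$. So $\tau$ is the identity modulo $N_i$, that is, $\tau\in\HH_i$. The closures of $\sigma$ and $\tau\sigma$ can then be taken to differ only in their $i\,$th components, and these represent the same element of $\RG(L\setminus L_i)$. We conclude by Theorems \ref{thm:milnor} and \ref{thm:twist}.
\end{proof}

\begin{prop}
For every sufficiently large prime $\ell$, there is a $4$--component link $L$ such that $\FF(L)$ has at least $\ell$ elements.
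\end{prop}

\begin{proof}
Here $W_k$ denotes the part of a tree $W$ with $k$ letters. Let $\xi_i\in\uu$ send $y_j$ to $[y_j,y_i]/(j-i)$ for $j\ne i$, and $y_i$ to $0$. There is a tree $P=P_2+P_3+P_4$ whose coefficients are the Parke--Taylor factors \cite{PT}
\[
e_{(y_{i_1}\cdots y_{i_k})}(P)=\frac1{(i_1-i_2)(i_2-i_3)\cdots(i_k-i_1)},
\]
and it satisfies $\xi_iP_k=D_iP_{k+1}$. Indeed, $P_S$ clearly exists for $|S|=2$. For $i\notin S$, the tree $\xi_iP_S$ has the coefficients required of $P_{S\cup\{i\}}$, by \eqref{eq:words} and the identity $\frac1{a-i}-\frac1{b-i}=\frac{a-b}{(a-i)(i-b)}$. Fix an integer $M>0$ such that
\[
\sigma_s=\exp M(sP_2+P_3)\qquad\text{and}\qquad\tau_s=\exp M(sP_3+P_4)
\]
lie in $\HH$ for all $s\in\Z$.

\emph{There is an integer $m>0$ such that $\tau_s^m\in\KK_{\sigma_s}$ for all $s\in\Z$.} By \eqref{eq:action}, the equalities $\xi_i\log\sigma_s=D_i\log\tau_s$ give $\log\tau_s\in K(\log\sigma_s)$. This holds with $s$ an indeterminate, and the proof of Lemma \ref{lem:dico} is valid over $\Q[s]$. Since $\LL/\nn_i$ has class $3$, it follows that $\log\lambda_i(\tau_s)$ is, modulo $\nn_i$, a $\Q[s]$--linear combination of the elements $\rho_j=\sigma_sX_j-X_j$ and $[X_k,\rho_j]$. Let $m$ be a common denominator, and let $s$ be an integer again. The logarithm is additive on the commutator subgroup of $\RF/N_i$, which is abelian, and $\rho_j$ and $[X_k,\rho_j]=\Ad_{x_k}\rho_j-\rho_j$ are logarithms of elements of $J_{\sigma_s}N_i/N_i$. So $\lambda_i(\tau_s)^m\in J_{\sigma_s}N_i$. Finally $\tau_s$ has zero linking numbers, hence acts trivially on this commutator subgroup, and $\lambda_i(\tau_s^m)\equiv\lambda_i(\tau_s)^m$ by \eqref{eq:cocycle}.

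\emph{A linear form.} There are eight cyclic words of length $3$ and six of length $4$. Set
\[
\beta=\sum_{|w|=3}\frac{e_w}{e_w(P)}-\sum_{|w|=4}\frac{e_w}{e_w(P)},\qquad\text{so that}\quad\beta(P_3+P_4)=2.
\]
Each sequence $y_ay_iy_b$ occurs in exactly one word $w$ of each length, and the ratio $e_{w\setminus y_i}(P)/e_w(P)$ depends only on $(a,i,b)$. By \eqref{eq:words}, $\beta(\zeta P_2+\zeta P_3)=0$ for every $\zeta\in\uu$ of degree one.

\emph{An invariant modulo $\ell$.} Fix a finite symmetric set of conjugations and partial conjugations generating the group $\Lambda$ from the proof of Proposition \ref{prop:orbits}. Each of them has the form
\[
(W_2,W_3,W_4)\longmapsto\big(W_2,\ W_3+\zeta W_2,\ W_4+\zeta W_3+\Phi(W_2)\big),
\]
where $\zeta\in\uu$ has degree one and $\Phi$ is a polynomial map without constant term. For a conjugation, this follows from Lemma \ref{lem:trees}(3). For a partial conjugation, expand \eqref{eq:velocity} by degree. If $u_1$ is the linear part of $u$, the derivative of $W$ along the flow is $\zeta W=-\pa{r_i(W),u_1}$, plus terms with four letters which depend only on $W_2$.

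Let $\ell$ be a prime dividing neither $2mM$ nor any denominator in $P$, in $\beta$, or in these maps. Consider the set of trees $W$ such that $W_2=M\ell P_2$ and
\[
W^\flat:=(W_3-MP_3)/\ell+W_4
\]
has $\ell$--integral coefficients. Each generator preserves this set, and changes $W^\flat$ by $M(\zeta P_2+\zeta P_3)$ modulo $\ell$. So $\beta(W^\flat)\bmod\ell$ is invariant under $\Lambda$. For $k\in\Z$, the tree
\[
W=\log(\tau_\ell^{mk}\sigma_\ell)=M(\ell P_2+P_3)+mkM(\ell P_3+P_4)+\tfrac12mkM^2\ell^2[P_3,P_2]
\]
lies in this set, and $\beta(W^\flat)\equiv2mMk$. Hence the closures of $\tau_\ell^{mk}\sigma_\ell$, for $0\le k<\ell$, are pairwise not link-homotopic. They have the same reduced peripheral system by Theorem \ref{thm:twist}.
\end{proof}

\subsection{Five components}

By Theorem \ref{thm:count}, part b of the Main Theorem follows from the next statement.

\begin{theo}
If $n\le5$, then $K(W)\subset T(W)$ for every $W\in\TT$.
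\end{theo}

\begin{proof}
Adding unused letters and then applying $\pi_S$, we may assume that $n=5$. Suppose that there are $V\in K(W)$ and a linear form $\beta$ vanishing on $T(W)$, with $\beta(V)=1$. Set $f(S)=\beta(V_S)$. Since $D_iV\in T(W)$,
\begin{equation}\label{eq:f}
\sum_{S\ni i}f(S)=0\ \text{ for all $i$},\qquad\text{and hence}\qquad\sum_{S\subset Q}f(S)=1\ \text{ whenever }|Q|=4.
\end{equation}
For $\{a,b,c,i,j\}=\{1,\dots,5\}$, applying $\beta$ to $\pa{[y_i,y_j],r_a}$ gives
\begin{equation}\label{eq:master}
l_{ab}\,\beta(ij|ab)+l_{ac}\,\beta(ij|ac)+m_{abc}\,\beta\pa{[y_i,y_j],[y_a,[y_b,y_c]]}=0.
\end{equation}

\medskip
\noindent\emph{Case 1: $\beta$ vanishes on trees with five letters.}
Let $F_k=\sum_{|S|=k}f(S)$. Then $F_3+F_4=1$, and $3F_3+4F_4=0$ by \eqref{eq:f}, so $F_3=4$ and $F_4=-3$. By \eqref{eq:master}, $\beta(ij|ab)=0$ whenever $ab$ is an edge and $abc$ is not a triangle. This implies:
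\begin{itemize}
\item[($\dagger$)] if a $4$--set $Q$ contains a triangle $A$, and the vertex outside $Q$ has at most one neighbor in $A$, then $f(Q)=0$.
\end{itemize}
Since $F_3\ne0$, $v$ is nonzero on some triangle. By Lemma \ref{lem:triangle}, there are three possibilities.

Suppose first that $\Gamma$ is complete, so that \eqref{eq:heron} holds on some $4$--set. By \eqref{eq:master}, $|l_{ij}l_{ab}\,\beta(ij|ab)|$ is unchanged when one of the two pairs is replaced by another pair disjoint from the remaining one. Such replacements connect all choices, so this number is a constant $g$. The Jacobi identity on our $4$--set gives $g(p\pm q\pm r)=0$ for some signs. But \eqref{eq:heron} implies $(p+q+r)^2=2(p^2+q^2+r^2)\ne0$ and $(p+q-r)^2=4pq\ne0$, and likewise for the other signs. So $g=0$ and $F_4=0$, a contradiction.

Suppose next that $\Gamma$ is not complete, and that $v$ is nonzero on all triples of a $4$--set $Q$. By Lemma \ref{lem:triangle}, the fifth vertex $c$ has at most one neighbor. It lies in no triangle, so $F_4=f(Q)+\sum_{S\ni c}f(S)$. This vanishes by ($\dagger$) and \eqref{eq:f}, a contradiction.

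Otherwise, for each triangle $A$ on which $v\ne0$, each of the two other vertices has at most one neighbor in $A$. For a $4$--set $Q\supset A$, we have $f(Q)=0$ by ($\dagger$), and $A$ is the only triangle of $Q$. So $f(A)=1$ by \eqref{eq:f}. Two such triangles share at most one vertex, so there are at most two of them. Hence $F_3\le2$, a contradiction.

\medskip
\noindent\emph{Case 2: $\beta$ is nonzero on some tree with five letters.}
Call a pair $ab$ \emph{active} if $\beta\pa{u,[y_a,y_b]}\neq0$ for some bracket $u$ of the three other letters.
\begin{itemize}
\item[(A1)] An edge $ab$ of $\Gamma$ is not active, since $\pa{u,r_a}=l_{ab}\pa{u,[y_a,y_b]}$.
\item[(A2)] If $abc$ contains no edge and $m_{abc}\ne0$, then the complementary pair is not active, by \eqref{eq:master}.
\item[(A3)] The active pairs inside any $4$--set $Q$ form a connected graph on $Q$.
\end{itemize}
To see (A3), suppose that $Q=Q'\sqcup Q''$ with no active pair between the two nonempty parts. The ideal generated by the $[y_a,y_b]$, for $a\in Q'$ and $b\in Q''$, contains $\LL_Q$. So $\beta$ vanishes on $\pa{y_k,\LL_Q}$ for $k\notin Q$, contrary to our assumption. By (A1) and (A3), $\Gamma$ has no $4$--cycle and no vertex of degree more than $2$.

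Let $Q$ be a $4$--set containing no triangle. Then $\pi_QV=V_Q$, and $\beta(V_Q)=1$ by \eqref{eq:f}. If $Q=\{a,b,c,e\}$, then $\partial_eV_Q$ is a nonzero element of $\jj(\pi_{\{a,b,c\}}W)$. This has two consequences.
\begin{itemize}
\item[(B1)] If $abc$ contains no edge, then $m_{abc}\ne0$.
\item[(B2)] If $ab$ is the only edge in $abc$, then $V_Q$ is a multiple of $(ab|ce)$.
\end{itemize}
For (B2), note that $\jj(\pi_{\{a,b,c\}}W)$ is then spanned by
\begin{equation}\label{eq:span}
l_{ab}[y_a,y_b]+m_{abc}[y_a,[y_b,y_c]]\qquad\text{and}\qquad[[y_a,y_b],y_c].
\end{equation}

\emph{Assume that $\Gamma$ has no triangle.} Suppose that $ab$ and $ij$ are disjoint edges, spanning $Q$, and let $c$ be the fifth vertex. There is at most one more edge in $Q$, so $V_Q$ is a multiple of $(ij|ab)$ by (B2). One of $a,b$, say $a$, is not adjacent to $c$. Then \eqref{eq:master} and (A1) give $\beta(ij|ab)=0$, contradicting $\beta(V_Q)=1$. So any two edges meet, and some vertex $k$ lies on all edges. By (B1) and (A2), no pair containing $k$ is active. This contradicts (A3).

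\emph{Assume that $123$ is a triangle.} There is then no edge between $\{1,2,3\}$ and $\{4,5\}$. Below, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. By (B2), the sum of the three trees $V_{\{i,j,4,5\}}$ equals $\pa{\omega,[y_4,y_5]}$ for some combination $\omega$ of the $[y_i,y_j]$, and $\beta$ takes the value $3$ on it. The quadratic parts of $r_1$ and $r_2$ form a basis of the plane
\[
E=\Big\{\sum b_k[y_i,y_j]\ \Big|\ \sum b_k/l_{ij}=0\Big\}.
\]
By \eqref{eq:master} and (A1), $\beta$ vanishes on $\pa{E,[y_4,y_5]}$. We reach a contradiction by showing that $\omega\in E$.

Let $W'$ and $V'$ be obtained from $W$ and $V$ by setting $y_4=0$; then $V'\ne0$ by \eqref{eq:f}. Write $V'=v_{123}(123)+\sum a_kt_k$, where the trees $t_k=(ij|k5)$ satisfy the single relation $t_1+t_2+t_3=0$. We have $V'=D_kV'$, so by \eqref{eq:span} it is a combination of $l_{ij}(123)+m_{ij5}\,t_j$ and $t_k$. Hence
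\[
a_j-a_i=v_{123}\,m_{ij5}/l_{ij}.
\]
Since $V'\ne0$, this forces $v_{123}\ne0$. Summing the three equations shows that $\omega'=\sum m_{ij5}[y_i,y_j]$ lies in $E$.

Finally, $\partial_4V$ lies in $\jj(W')$ and has no quadratic part. This ideal is spanned by $r_1(W')$, $r_2(W')$, $r_5(W')$ and its brackets with the letters, and $r_5(W')$ is $[y_5,\omega']$ plus terms of higher degree. So the cubic part of $\partial_4V$ lies in $\sum_a[y_a,E]$. Its terms involving $y_5$ add up to $[y_5,\omega]$, whence $\omega\in E$.
\end{proof}

\section{An infinite family with eight components}\label{sec:eight}

Let $n=8$, and rename the letters $p_k,q_k$, for $k\in\Z/4$. The \emph{parity} of a letter is that of its index. Set $u_k=[p_k,q_k]$ and
\[
V=\pa{u_0,u_2}+\pa{u_1,u_3}+\pa{[u_0,u_1],[u_2,u_3]}.
\]
Write the sum of the two terms of $V$ involving $u_k$ as $\pa{u_k,a_k}$, where $a_k$ is a Lie polynomial in the three other $u_j$. Define
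\[
W=\sum_{k\in\Z/4}\big(\pa{p_k+q_k,a_k}+Z_k\big),\qquad
Z_k=\pa{p_{k+2},[p_{k+1},[q_{k+3},[q_{k+2},[q_{k+1},p_{k+3}]]]]}.
\]

\begin{prop}\label{prop:eight}
The tree $V$ lies in $K(W)$ but not in $T(W)$.
\end{prop}

\begin{proof}
The part of $W$ involving $p_k$ but not $q_k$ is $\pa{p_k,a_k}$. So the derivation which sends $p_k$ to $[p_k,q_k]$ and kills the other letters takes $W$ to $\pa{u_k,a_k}=D_{q_k}V$. By \eqref{eq:action}, $D_{q_k}V\in\pa{q_k,\jj(W)}$. The same argument applies, up to sign, with $p_k$ and $q_k$ exchanged. Hence $V\in K(W)$.

Consider the cyclic words
\begin{align*}
s_k&=(p_k\,q_k\,p_{k+2}\,q_{k+2}),&
w_k&=(p_{k+2}\,q_k\,p_{k+1}\,q_{k+3}\,q_{k+2}\,q_{k+1}\,p_{k+3}),\\
w&=(p_0\,q_0\,p_1\,q_1\,p_2\,q_2\,p_3\,q_3),&
w'_k&=(p_{k+2}\,p_{k+1}\,q_{k+3}\,p_k\,q_{k+2}\,q_{k+1}\,p_{k+3}),
\end{align*}
where $s_{k+2}=s_k$, and the linear form
\[
\beta=e_{s_0}+e_{s_1}-e_w+\sum_{k\in\Z/4}\big(e_{w_k}+e_{w'_k}\big).
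\]
We have $\beta(V)=1+1-1=1$. It remains to show that $\beta(\xi W)=0$ when $\xi$ sends one letter $y$ to $[y,h]$, for some bracket $h$, and kills the other letters. We use \eqref{eq:words}. Each term of $W$ involves three letters of the same parity, or all letters except a pair $\{p_k,q_k\}$, or seven letters.

Suppose that $h$ has at least two letters. The words $s_k$ are too short to contribute. None of $w,w_k,w'_k$ has three cyclically consecutive letters of the same parity. So the only possible contribution comes from $w$, when the letters of $h$ are $p_k$ and $q_k$, and it is a multiple of $e_{w\setminus\{p_k,q_k\}}(Z_k)$. This coefficient vanishes, because $q_{k+1}$ and $p_{k+3}$ are adjacent in every word of $Z_k$ but not in $w\setminus\{p_k,q_k\}$.

Suppose that $h=q_k$. The words which contribute are $s_k$, $w$ and $w_k$. Deleting $q_k$ from any of them leaves a word with coefficient $1$ in $W$. Therefore
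\[
\beta(\xi W)=(\mathbf 1_{y=p_k}-\mathbf 1_{y=p_{k+2}})-(\mathbf 1_{y=p_k}-\mathbf 1_{y=p_{k+1}})+(\mathbf 1_{y=p_{k+2}}-\mathbf 1_{y=p_{k+1}})=0.
\]
If $h=p_k$, the words which contribute are $s_k$, $w$ and $w'_k$, and in the same way
\[
\beta(\xi W)=(\mathbf 1_{y=q_{k+2}}-\mathbf 1_{y=q_k})-(\mathbf 1_{y=q_{k+3}}-\mathbf 1_{y=q_k})+(\mathbf 1_{y=q_{k+3}}-\mathbf 1_{y=q_{k+2}})=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part c of the Main Theorem]
Choose $\lfloor n/8\rfloor$ disjoint sets $S_j$ of eight indices, and let $W^j,V^j,\beta^j$ be copies of $W,V,\beta$ on these sets. For some integer $M>0$, the tree $\widetilde W=M\sum_jW^j$ is the logarithm of a string link. Its closure $L$ has vanishing linking numbers, since $\widetilde W$ has no term with two letters. Each $V^j$ lies in $K(\widetilde W)$. The form $\beta^j\circ\pi_{S_j}$ vanishes on $T(\widetilde W)$ and on $V^k$ for $k\ne j$, and takes the value $1$ on $V^j$. So the $V^j$ are independent modulo $T(\widetilde W)$, and $d(L)\ge\lfloor n/8\rfloor$. By Theorem \ref{thm:count}, $\FF(L)$ is infinite.
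\end{proof}

\end{document}
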